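\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ggldim}{Ggldim}
\newcommand{\C}{\mathcal{C}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[Birational types and the Brown-Goodearl question]{Birational types of Hopf algebras and the Brown-Goodearl question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a noetherian Hopf algebra over a field. We prove that $H$ is both Auslander-Gorenstein and Artin-Schelter Gorenstein whenever the Goldie quotient rings of its minimal prime factors are stratiform, or more generally admissible. This settles both parts of the Brown-Goodearl question for these birational types, with no assumption on the growth, generators, filtrations or coradical of $H$. The key fact is that the enveloping algebra of a classical quotient ring of $H$ is faithfully flat over $H$. It also implies that a Hopf algebra which is an order in a stratiform algebra is noetherian, and that the Artin-Schelter Gorenstein property is a birational invariant of noetherian Hopf algebras. Finally, every Auslander-Gorenstein Hopf algebra is shown to have a quasi-Frobenius quotient ring, which completes the answer to a question of Brown.
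\end{abstract}

\maketitle
\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

\noindent
A noetherian Hopf algebra $H$ over a field $k$ is \emph{Artin-Schelter (AS) Gorenstein} if it has finite self-injective dimension $d$ and $\Ext^*_H(k,H)$ is one-dimensional, concentrated in degree $d$. It is \emph{Auslander-Gorenstein} if it has finite self-injective dimension and satisfies the Auslander condition recalled in Section 1. The following problem goes back to Brown and Goodearl \cite{BG}. We state it in the form of \cite[Question 1.1]{Br}.
\vspace{0.1in}

\noindent{\bf Question}: Must a noetherian Hopf algebra be Auslander-Gorenstein and AS Gorenstein?
\vspace{0.1in}

Wu and Zhang \cite{WZ} gave a positive answer for affine PI Hopf algebras, and the word ``affine'' has now been removed \cite{HTWZ}. Lu, Wu and Zhang \cite{LWZ} treated Hopf algebras with a filtration whose graded ring is connected noetherian with enough normal elements. Enveloping algebras, the standard quantum groups and polycyclic group algebras are handled through filtrations or towers of extensions particular to each family; see \cite[Section 3]{Br}. Ren and Zhu \cite{RZ} showed that $\id_H(H)$ is the Gorenstein projective dimension of $k$, and that the AS Gorenstein property of a noetherian Hopf algebra depends only on its monoidal category of comodules.

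We show that the question can be decided at the minimal primes of $H$. Following Schofield \cite{Sch}, a simple artinian algebra is \emph{stratiform} if it is reached from $k$ by a finite chain of simple artinian algebras, in which each step $\Sigma\subseteq\Sigma'$ is of one of two kinds. Either $\Sigma'$ is a finitely generated $\Sigma$-module on both sides, or $\Sigma'$ is the Goldie quotient ring of an Ore extension $\Sigma[x;\sigma,\delta]$ with $\sigma$ an automorphism. The number of steps of the second kind is the \emph{length}.

In Section 4 we define a class of \emph{admissible} algebras which contains the stratiform ones. It includes the Goldie quotient rings of prime affine PI algebras, of iterated Ore extensions of $k$, of enveloping algebras of finite dimensional Lie algebras, and of prime polycyclic-by-finite group algebras. Our main result is the following; see Theorem \ref{thm:main}.

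\begin{thm}\label{thm-1}
Let $H$ be a noetherian Hopf algebra. Suppose that for every minimal prime $P$ the Goldie quotient ring $Q(H/P)$ is admissible, for instance stratiform. Then $H$ is Auslander-Gorenstein and AS Gorenstein, and it has a quasi-Frobenius classical quotient ring. Each $Q(H/P)$ has length $\id_H(H)=\Ggldim(H)$.
\end{thm}

Here $H$ need not be semiprime, is not assumed to be affine, and may have exponential growth. The hypothesis does not mention the coproduct. We do not settle the Question for all noetherian Hopf algebras. The theorem says that a counterexample must give rise to a division algebra outside all of the families above.

The method also produces the chain condition; see Corollary \ref{cor:noeth}.

\begin{thm}\label{thm-2}
Let $H$ be a Hopf algebra, not assumed to be noetherian.
\begin{enumerate}
\item If $H$ has an artinian classical quotient ring whose simple factor rings are admissible, then $H$ is noetherian, and Theorem \ref{thm-1} applies.
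\item If $H$ is an Ore domain which embeds in an admissible division algebra, then $H$ is noetherian and Auslander-Gorenstein.
\end{enumerate}
\end{thm}

For arbitrary birational types we obtain a counterpart of the invariance result \cite[Proposition 3.5]{RZ}; see Theorem \ref{thm:birational}.

\begin{thm}\label{thm-3}
Let $H$ and $L$ be noetherian Hopf algebras having artinian classical quotient rings which are isomorphic as algebras. If $H$ is AS Gorenstein of dimension $d$, then so is $L$.
\end{thm}

Brown \cite[Question 4.6]{Br} asked whether an affine noetherian Auslander-Gorenstein Hopf algebra is GK-homogeneous and has a quasi-Frobenius quotient ring. Zhao and Zhou \cite{ZZ} proved the first assertion. The second is Theorem \ref{thm:AG-QF}.

\begin{thm}\label{thm-4}
Every noetherian Auslander-Gorenstein Hopf algebra has a quasi-Frobenius classical quotient ring.
\end{thm}

The proofs start from the embedding $H\to H^e$ used in \cite{BZ, RZ}. We observe in Section 2 that it stays faithfully flat when both factors of $H^e$ are replaced by a quotient ring $Q$. Geometrically, if $U$ is dense and open in an algebraic group $G$, then $(x,y)\mapsto xy^{-1}$ maps $U\times U$ flatly onto $G$. Thus properties of $Q^e$ descend to $H$. The homological study of $Q^e$ for stratiform and filtered division algebras is due to Schofield \cite{Sch} and Yekutieli and Zhang \cite{YZ}, and Proposition \ref{prop:adm} is modelled on their work. When $H$ is not semiprime, the existence of $Q$ has to be proved, and this occupies Section 3. For residually finite dimensional $H$ it is a theorem of Skryabin \cite{Sk}.

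\section{Preliminaries}

\noindent
The field $k$ is arbitrary. Algebras, their automorphisms and skew derivations, and unmarked tensor products are over $k$. We put $A^e=A\otimes A^{op}$. The words noetherian, artinian, Ore and classical quotient ring refer to both sides.

All Hopf algebras have a bijective antipode $S$. This costs nothing in Theorems \ref{thm-1}--\ref{thm-4}, since Sciandra \cite[Theorem 6.1]{Sc} proved that $S$ is bijective when $H$ has finite uniform dimension. Thus $H^{op}$ is a Hopf algebra with the same coalgebra as $H$, and $S:H\to H^{op}$ is an isomorphism of augmented algebras.
\vspace{0.1in}

\noindent
{\sc I.\ The enveloping algebra of a Hopf algebra.}
We regard $H^e$ as an $H$-module on either side through the algebra map
\[\varphi:H\longrightarrow H^e,\qquad h\longmapsto\sum h_1\otimes S(h_2).\]
The next lemma is standard; compare \cite[Section 2]{BZ} and \cite[Section 1]{RZ}.

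\begin{lem}\label{lem:free}
\begin{enumerate}
\item $H^e$ is free over $H$ on both sides, and $H^e\otimes_Hk\cong H$. The $H^e$-module induced from a left or right $H$-module $M$ is free over each of the two tensor factors of $H^e$, on a $k$-basis of $M$.
\item Let $X$ be a left and $Y$ a right $H$-module, and let $H$ act on $X\otimes Y$ through $\varphi$. If one of $X,Y$ is free, respectively flat, then so is $X\otimes Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplying $\varphi(h)$ on either side by $a\otimes1$ or $1\otimes a$ gives the four maps sending $h\otimes a$ to
\[\sum h_1a\otimes Sh_2,\quad \sum ah_1\otimes Sh_2,\quad \sum h_1\otimes aSh_2,\quad \sum h_1\otimes (Sh_2)a.\]
They are bijective because $S$ is, and (1) follows. In (2), $X\otimes Y$ is the usual tensor product of $X$ with the left module obtained from $Y$ through $S$. A tensor product with a free module, in either order, is free. Flat modules are filtered colimits of free ones.
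\end{proof}

\noindent
{\sc II.\ Auslander-Gorenstein rings.}
Let $R$ be a noetherian ring. The \emph{grade} of a module $M$ is $j(M)=\inf\{i\mid \Ext^i_R(M,R)\ne0\}$. The \emph{Auslander condition} requires $j(M')\ge i$ for every submodule $M'$ of $\Ext^i_R(M,R)$, where $M$ is any finitely generated left or right module. It holds if and only if, for all $i\geq 0$, the $i$-th term of the minimal injective resolution of ${}_RR$ has flat dimension at most $i$ \cite[Theorem 3.7]{FGR}.

Over an Auslander-Gorenstein ring, nonzero finitely generated modules have finite grade, and the finitely generated modules of grade at least $i$ are closed under subquotients \cite{Bj}. The Auslander-Gorenstein property passes to Ore extensions $R[x;\sigma,\delta]$ with $\sigma$ an automorphism \cite[Theorem 4.2]{Ek}, to Ore localizations \cite[Proposition 2.1]{ASZ2}, and from the graded ring of an $\mathbb N$-filtered ring to the ring itself \cite{Bj}.
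\vspace{0.1in}

\noindent
{\sc III.\ Quotient rings.}
Let $R$ be noetherian with prime radical $N$, and write $\C(I)$ for the set of elements regular modulo an ideal $I$. We use the following facts from \cite[Chapters 6--8 and 11]{GW}.
\begin{enumerate}
\item[(Q1)] $\C(0)\subseteq\C(N)=\bigcap\C(P)$, where $P$ runs over the minimal primes. By Small's theorem, $R$ has an artinian classical quotient ring $Q$ exactly when $\C(0)=\C(N)$. The simple factor rings of $Q$ are then the rings $Q(R/P)$.
\item[(Q2)] An ideal contained in none of the incomparable primes $P_1,\dots,P_r$ meets $\bigcap_i\C(P_i)$.
\item[(Q3)] Every nonzero factor ring of $R$ has a nonzero ideal whose right annihilator $P$ is prime, and which is torsion-free as a right $R/P$-module.
\end{enumerate}
By (Q3), $R$ has a finite chain of ideals whose factors embed, as right modules, in finite powers of rings $Q(R/P)$. In particular, every nonzero right ideal admits a nonzero $R$-linear map to $Q(R/P)$ for some prime $P$.

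\section{Descent and birational invariance}

\noindent
For an algebra $\Gamma$ containing $H$, we let $H$ act on $\Gamma^e$ through $\varphi$.

\begin{thm}\label{thm:descent}
Let $H$ be a Hopf algebra, and let $\Gamma\supseteq H$ be an algebra which is flat over $H$ on both sides.
\begin{enumerate}
\item $\Gamma^e$ is faithfully flat over $H$ on both sides. More precisely, the $\Gamma^e$-module induced from an $H$-module $M$ contains a free $\Gamma^{op}$-module of rank $\dim_kM$.
\item If $\Gamma^e$ is noetherian, then so is $H$. If moreover $\Gamma^e$ is Auslander-Gorenstein, then so is $H$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The algebra $\Gamma^e$ is flat over $H^e$, which is free over $H$. Let $M$ be a right $H$-module; left modules are treated in the same way. Put $X=M\otimes_HH^e$, and extend scalars in the second factor to get $X'=X\otimes_{H^{op}}\Gamma^{op}$. By Lemma \ref{lem:free}(1), $X'$ is a free $\Gamma^{op}$-module of rank $\dim_kM$.

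Since $\Gamma^{op}$ is a filtered colimit of free $H^{op}$-modules, $X'$ is a filtered colimit of direct sums of copies of $X$, as a module over the first factor $H$. But $X$ is free over that factor too. So $X'$ is flat over it, and the inclusion $H\subseteq\Gamma$ induces an injection
\begin{equation}\label{eq:inj}
X'\longrightarrow X'\otimes_H\Gamma=M\otimes_H\Gamma^e .
\end{equation}

(2) This is the usual faithfully flat descent; cf.\ \cite{Te}. Write $R=\Gamma^e$. A strictly ascending chain of one-sided ideals of $H$ induces one in $R$, so $H$ is noetherian. For a finitely generated left $H$-module $M$, flatness on both sides gives
\begin{equation}\label{eq:base}
\Ext^i_H(M,H)\otimes_HR\cong\Ext^i_R(R\otimes_HM,R),
\end{equation}
and similarly on the right. By faithfulness, $\id_H(H)\le\id_R(R)$ and induction preserves grades. A submodule of $\Ext^i_H(M,H)$ induces a submodule of the right side of \eqref{eq:base}, so it has grade at least $i$.
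\end{proof}

From now on we write $E^i=\Ext^i_H(k,H)$. The next lemma adapts an idea of Farrell \cite{Fa} for groups.

\begin{lem}\label{lem:Farrell}
Let $H$ be noetherian. If the spaces $E^i$ are finite dimensional and not all zero, then $H$ is AS Gorenstein.
\end{lem}

\begin{proof}
Let $n$ be least with $E^n\neq0$. Let $P^\bullet$ be the $H$-dual of a resolution of $k$ by finitely generated free modules. Then $\Lambda=\operatorname{Coker}(P^{n-1}\to P^n)$ has projective dimension at most $n$ and contains $E^n$. Coevaluation embeds $k$ in $E^n\otimes\Hom_k(E^n,k)$, and hence in $\Lambda\otimes\Hom_k(E^n,k)$. The last module has finite projective dimension. By \cite[Theorem 2.5 and Corollary 2.9]{RZ}, such an embedding of $k$ forces $\Ggldim(H)<\infty$.

The spaces $\Ext^i_{H^{op}}(k,H)$ are also finite dimensional, by means of $S$. A noetherian Hopf algebra of finite Gorenstein global dimension for which both families of Ext spaces are finite dimensional is AS Gorenstein; see \cite[Lemma 3.2]{BZ} and \cite[Lemma 3.3]{RZ}.
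\end{proof}

\begin{thm}\label{thm:birational}
Let $H$ be a noetherian Hopf algebra with an artinian classical quotient ring $Q$. The following are equivalent:
\begin{enumerate}
\item $H$ is AS Gorenstein.
\item The modules $\Ext^i_{Q^e}(Q,Q^e)$ have finite length over $Q^{op}$ and are not all zero.
\end{enumerate}
In this case $\Ext^i_{Q^e}(Q,Q^e)\ne0$ only for $i=\id_H(H)$. In particular, Theorem \ref{thm-3} holds.
\end{thm}

\begin{proof}
We have $Q^e\otimes_Hk\cong Q\otimes_HQ\cong Q$. Formula \eqref{eq:base} does not need $R$ to be noetherian, so
\[\Ext^i_{Q^e}(Q,Q^e)\cong E^i\otimes_HQ^e.\]
By Theorem \ref{thm:descent}(1), this contains a free $Q^{op}$-module $X'$ of rank $\dim_kE^i$. Thus (2) implies (1) by Lemma \ref{lem:Farrell}.

Conversely, if $E^i$ is finite dimensional, then $X'$ has finite length over $Q^{op}$. The regular elements of the first factor $H$ act on $X'$ by injective $Q^{op}$-linear maps, hence bijectively. So \eqref{eq:inj} is an isomorphism. This gives (2) and the last assertion.
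\end{proof}

We shall also need the duals of other bimodules.

\begin{lem}\label{lem:ss}
Let $H$ be noetherian, and let $A$ be $H$ or a classical quotient ring of $H$. For an $A$-bimodule $B$ which is finitely generated on the left, there is a spectral sequence
\[E^p\otimes_H\bigl(\Ext^q_A(B,A)\otimes A\bigr)\ \Longrightarrow\ \Ext^{p+q}_{A^e}(B,A^e).\]
Here $\Ext^q_A(B,A)$ is a left module through the right action on $B$, and $H$ acts on the bracket through $\varphi$. If $B$ is finitely generated on the right, the same holds with $A\otimes\Ext^q_{A^{op}}(B,A)$ in the bracket.
\end{lem}

\begin{proof}
For any bimodule $X$ there is the standard spectral sequence
\[\Ext^p_{A^e}(A,\Ext^q_A(B,X))\Longrightarrow\Ext^{p+q}_{A^e}(B,X).\]
For $X=A\otimes A$ the inner term is $Y=\Ext^q_A(B,A)\otimes A$, which is flat over $H$ by Lemma \ref{lem:free}(2). Hence $\Ext^p_{A^e}(A,Y)\cong\Ext^p_H(k,Y)\cong E^p\otimes_HY$. The other case is symmetric.
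\end{proof}

\section{Quasi-Frobenius quotient rings}

\noindent
We first give a ring-theoretic criterion, close to the one of Ajitabh, Smith and Zhang \cite{ASZ1} for Auslander-Gorenstein rings with a symmetric grade. We then verify it in two situations.

\begin{lem}\label{lem:QF}
A noetherian ring $R$ has a quasi-Frobenius classical quotient ring if it satisfies the following conditions.
\begin{enumerate}
\item[(G1)] For each finitely generated left or right module $M$, no submodule of $\Ext^1_R(M,R)$ has a nonzero homomorphism to $R$.
\item[(G2)] For ideals $I'\subseteq I$, we have $\Hom_R(I/I',R)=0$ if and only if $\Hom_{R^{op}}(I/I',R)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M^*$ for the $R$-dual of a finitely generated module $M$, and call $M$ \emph{negligible} if $M^*=0$. A dual embeds in a free module, so by (G1) a dual which embeds in some $\Ext^1_R(-,R)$ is zero. It follows that submodules of negligible modules are negligible. So are their quotients and extensions. Let $\mathcal P$ be the set of primes $P$ for which $R/P$ is not negligible. By (G2), it is the same on both sides.

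\emph{Step 1. If $y$ is regular in a factor ring $A$ of $R$, then $A/yA$ is negligible.}
The submodules $(A/y^iA)^*$ of $A^*$ form an ascending chain, so $(A/y^iA)^*=(A/y^{i+1}A)^*$ for some $i$. Then the dual of $y^iA/y^{i+1}A\cong A/yA$ embeds in $\Ext^1_R(A/y^iA,R)$, and is zero. By (Q2), it follows that $\mathcal P$ consists of minimal primes.

\emph{Step 2. Every $c\in\bigcap_{P\in\mathcal P}\C(P)$ is regular.}
By symmetry it suffices to show that $R/cR$ is negligible. If not, it has a non-negligible quotient $M$ whose proper quotients are all negligible. A nonzero map $M\to R$ is then injective, so we regard $M$ as a right ideal.

Let $P$ be maximal among the annihilators of nonzero submodules of $M$; it is prime. Put $M_0=\{m\in M\mid mP=0\}$, and let $I\subseteq P$ be the annihilator of $M$. Choose $m_1,\dots,m_r\in M$ generating the left ideal $RM$. The map $x\mapsto(m_ix)_i$ embeds $R/I$ in $M^r$. It also embeds $R/L$ in $(M/M_0)^r$, where $L$ is the ideal $\{x\mid xP\subseteq I\}$.

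Thus $R/L$ is negligible on the right, hence on the left. So the left $R/L$-module $P/I$ is negligible on the left, hence on the right. Since it embeds in $R^r$, we get $P=I$. Therefore $M$ is a quotient of $R/(P+cR)$. This shows that $P\in\mathcal P$, and then contradicts Step 1.

\emph{Step 3.} By Steps 1 and 2 and (Q1), $\C(N)=\C(0)$ and $R$ has an artinian quotient ring $Q$. A minimal prime outside $\mathcal P$ would contain a regular element, by (Q2) and Step 2. This contradicts (Q1), so $\mathcal P$ contains all minimal primes.

Suppose that $M$ is finitely generated and $M\otimes_RQ\ne0$. Then $M$ has a nonzero image in a simple $Q$-module. A finite power of that image contains $R/P$ for some minimal prime $P$, so $M$ is not negligible. The same holds on the left. By (G1) we conclude that
\[\Ext^1_Q(M\otimes_RQ,Q)\cong Q\otimes_R\Ext^1_R(M,R)=0\]
for all finitely generated right modules $M$. Hence $Q$ is self-injective.
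\end{proof}

\begin{thm}\label{thm:AG-QF}
A noetherian Auslander-Gorenstein Hopf algebra $H$ has a quasi-Frobenius classical quotient ring.
\end{thm}

\begin{proof}
Condition (G1) is part of the Auslander condition. Let $n=j(k)$, which is finite, and let $B$ be a bimodule finitely generated on both sides. For $A=H$ the brackets in Lemma \ref{lem:ss} are free $H$-modules, and $E^p=0$ for $p<n$. Therefore
\[E^n\otimes_H\bigl(\Hom_H(B,H)\otimes H\bigr)\cong\Ext^n_{H^e}(B,H^e)\cong E^n\otimes_H\bigl(H\otimes\Hom_{H^{op}}(B,H)\bigr).\]
Since $E^n\ne0$, one Hom space vanishes exactly when the other does. This is (G2).
\end{proof}

For Theorem \ref{thm-1} we need the quotient ring before any Gorenstein property is known. Call an algebra $A$ \emph{amenable} if, for every finite dimensional subspace $C\ni1$ and every real $\mu>1$, there is a finite dimensional subspace $F\subseteq A$ with $\dim CF<\mu\dim F$; cf.\ \cite{El}. We shall verify (G1) and (G2) for amenable $H$ by counting dimensions in coideals. Bartholdi \cite{Ba} compares almost invariant subspaces with subcoalgebras in the cocommutative case, and a related estimate on coideals is \cite[Theorem 3.2]{ZZ}. Our tool is the uniqueness argument behind Harder-Narasimhan filtrations.

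\begin{lem}\label{lem:HN}
Let $H$ be noetherian, let $f:V\otimes U\to W$ be a morphism of finite dimensional right $H$-comodules, and let $\mu>0$ be irrational. The function
\[\delta(G)=\mu\dim G-\dim f(G\otimes U)\]
on subspaces of $V$ attains its maximum at a unique $G$, and this $G$ is a subcomodule. The same holds for a morphism $U\otimes V\to W$.
\end{lem}

\begin{proof}
The last assertion is the first one for $H^{op}$.

Let $\Sigma$ be a simple artinian algebra, and let $\ell$ be the length of right $\Sigma$-modules, normalized by $\ell(\Sigma)=1$. Define $\delta_\Sigma$ on the submodules of $V\otimes\Sigma$ by the same formula, with $\ell$ in place of $\dim$. We have
\[\delta_\Sigma(G'+G'')+\delta_\Sigma(G'\cap G'')\ge\delta_\Sigma(G')+\delta_\Sigma(G''),\]
so a sum of maximizers is a maximizer. All maximizers have the same length, because $\mu$ is irrational. Hence there is exactly one, say $G_\Sigma$. Put $G=G_k$.

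We claim that $G_\Sigma=G\otimes\Sigma$. By uniqueness $G_\Sigma$ is stable under left multiplication by the units of $\Sigma$, and these generate $\Sigma$ additively. So $G_\Sigma=G'\otimes_Z\Sigma$ for a subspace $G'\subseteq V\otimes Z$, where $Z$ is the centre of $\Sigma$. Specializing a basis of $G'$, we obtain a field extension $k'/k$ of finite degree $r$ and a subspace $G''\subseteq V\otimes k'$ with $\delta_{k'}(G'')\ge\delta_Z(G')$. Identify $V\otimes k'$ with $V^r$. Let $G_i\subseteq V$ consist of the $i$-th coordinates of those vectors of $G''$ whose earlier coordinates vanish. Then
\[\dim_kG''=\sum_i\dim G_i,\qquad \dim_kf(G''\otimes U)\ge\sum_i\dim f(G_i\otimes U).\]
Thus $r\delta_{k'}(G'')\le\sum_i\delta(G_i)\le r\delta(G)$, and the claim follows.

Let $v$ be the right $H$-linear automorphism $x\otimes h\mapsto\sum x_0\otimes x_1h$ of $V\otimes H$, and define $u$ and $w$ likewise. Colinearity says that $wf=fvu$ on $V\otimes U\otimes H$. Put $W'=f(G\otimes U)$, and let
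\[\alpha:G\otimes H\to(V/G)\otimes H,\qquad \beta:W'\otimes H\to(W/W')\otimes H\]
be induced by $v$ and $w$. If $\bar f:(V/G)\otimes U\to W/W'$ is induced by $f$, then
\begin{equation}\label{eq:ab}
\bar f\alpha=\beta fu^{-1}\quad\text{on }G\otimes U\otimes H.
\end{equation}
We must show that $\alpha=0$. Suppose not, and let $I$ be the right ideal generated by the matrix entries of $\alpha$. Since $fu^{-1}$ maps onto $W'\otimes H$, the entries of $\beta$ also lie in $I$. By Section 1.III there is a nonzero right $H$-linear map $I\to\Sigma=Q(H/P)$ for some prime $P$. Applying it to the entries gives $\Sigma$-linear maps $\alpha'\ne0$ and $\beta'$. They satisfy \eqref{eq:ab} over $\Sigma$, where now $u,v,w$ act through $H\to\Sigma$.

Let $K$ be the kernel of $\alpha'$, and let $\widetilde G\subseteq V\otimes\Sigma$ be the preimage of its image. Then $\ell(\widetilde G)=2\dim G-\ell(vK)$. By \eqref{eq:ab}, the map $\beta'$ kills $fu^{-1}(K\otimes U)=w^{-1}f(vK\otimes U)$, and its image is $f(\widetilde G\otimes U)/(W'\otimes\Sigma)$. So
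\[\ell\bigl(f(\widetilde G\otimes U)\bigr)\le 2\dim W'-\ell\bigl(f(vK\otimes U)\bigr).\]
Hence $\delta_\Sigma(\widetilde G)\ge2\delta(G)-\delta_\Sigma(vK)\ge\delta(G)$. The claim forces $\widetilde G=G\otimes\Sigma$, contradicting $\alpha'\ne0$.
\end{proof}

For a subspace $I\subseteq H^m$, define its \emph{density} by
\[d(I)=\sup_F\frac{\dim(I\cap F^m)}{\dim F},\]
where $F$ runs over the nonzero finite dimensional right coideals of $H$, and $F^m$ is the direct sum of $m$ copies of $F$. Clearly $d(I)>0$ if $I\ne0$.

\begin{lem}\label{lem:orth}
Let $H$ be noetherian. If a space $L\subseteq H^m$ of rows and a space $I\subseteq H^m$ of columns satisfy $LI=0$, then $d(L)+d(I)\le m$.
\end{lem}

\begin{proof}
Let $F$ and $F'$ be nonzero finite dimensional right coideals. For a finite dimensional comodule $X$, let $X^\vee$ be the dual comodule for which evaluation $X\otimes X^\vee\to k$ is colinear. Multiplication $F'\otimes F\to F'F$ is colinear, and hence so is
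\[F\otimes(F'F)^\vee\longrightarrow F'^\vee,\qquad y\otimes\xi\longmapsto\bigl(x\mapsto\xi(xy)\bigr).\]
Let $f$ be the direct sum of $m$ copies of this map. Apply Lemma \ref{lem:HN} with $V=F^m$ and an irrational $\mu$ with $0<\mu<\dim F'/\dim F$. By uniqueness the maximizer is stable under $GL_m(k)$, so it equals $G^m$ for a right coideal $G\subseteq F$.

Suppose that $G\ne0$. Then some $g\in G$ has $\varepsilon(g)=1$, so $1=\sum g_1S(g_2)\in GH$. Hence no nonzero $x\in F'$ satisfies $xG=0$, and $f$ maps $G^m\otimes(F'F)^\vee$ onto $(F'^\vee)^m$. This gives $\delta(G^m)<0=\delta(0)$, which is absurd. So $\delta\le0$ everywhere.

Put $Y=I\cap F^m$. The space $L\cap F'^m$ annihilates $f(Y\otimes(F'F)^\vee)$. Thus $\delta(Y)\le0$ yields
\[\mu\dim Y\le m\dim F'-\dim(L\cap F'^m).\]
Let $\mu$ tend to $\dim F'/\dim F$, divide by $\dim F'$, and take suprema.
\end{proof}

\begin{prop}\label{prop:amen-QF}
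An amenable noetherian Hopf algebra $H$ satisfies (G1) and (G2). Hence it has a quasi-Frobenius classical quotient ring.
\end{prop}

\begin{proof}
Let $A$ be an $n\times m$ matrix over $H$, with right kernel $\ker_rA\subseteq H^m$ and left kernel $\ker_lA\subseteq H^n$. Choose a finite dimensional subcoalgebra $C$ containing $1$ and the entries of $A$, and an irrational $\mu>1$. By amenability, some subspace $F_0$ has $\dim CF_0<\mu\dim F_0$. Apply Lemma \ref{lem:HN} to $C\otimes V\to CV$, where $V$ is a finite dimensional right coideal containing $F_0$. We obtain a right coideal $F$ with $\dim CF<\mu\dim F$.

Since $AF^m\subseteq AH^m\cap(CF)^n$, rank and nullity give $m\le d(\ker_rA)+\mu\,d(AH^m)$. Let $\mu$ tend to $1$, and repeat the argument for the amenable algebra $H^{op}\cong H$. Together with Lemma \ref{lem:orth}, this gives
\begin{align*}
d(\ker_rA)+d(AH^m)&\ge m, & d(H^nA)+d(\ker_rA)&\le m,\\
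d(\ker_lA)+d(H^nA)&\ge n, & d(\ker_lA)+d(AH^m)&\le n.
\end{align*}
The two columns have the same sum, so all four are equalities. We may therefore put
\[\rho(A):=d(AH^m)=d(H^nA)=m-d(\ker_rA)=n-d(\ker_lA).\]
The kernel formulas show that isomorphic submodules of finitely generated free modules have equal density. They also show that $\rho(A)=\inf_F\dim(AF^m)/\dim F$.

Let $I'\subseteq I$ be right submodules of $H^n$. We claim that
\begin{equation}\label{eq:dens}
\Hom_{H^{op}}(I/I',H)=0\quad\Longleftrightarrow\quad d(I')=d(I).
\end{equation}
Suppose that $g:I\to H$ kills $I'=AH^m$ and that $a=g(x)\ne0$. The graph of $g$ identifies $I'+xH$ with the column module of $A'=\left(\begin{smallmatrix}A&x\\0&a\end{smallmatrix}\right)$. For every $F$ we have $\dim A'F^{m+1}\ge\dim AF^m+\dim aF$. Hence $d(I)\ge\rho(A')\ge\rho(A)+d(aH)>d(I')$.

Conversely, suppose that $I/I'$ has zero dual. Write $I=AH^m$, and let $BH^p$ be the preimage of $I'$ in $H^m$. The dual of $I/I'\cong H^m/BH^p$ is $\ker_lB$, so $\ker_lB=0$. Therefore $H^nA\cong H^nAB$, and $d(I)=\rho(A)=\rho(AB)=d(I')$. This proves \eqref{eq:dens}, and its left version follows by passing to $H^{op}$.

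The density of an ideal does not refer to a side, so (G2) holds. For (G1), let
\[H^p\xrightarrow{\ B\ }H^m\xrightarrow{\ A\ }H^n\longrightarrow M\longrightarrow0\]
be an exact sequence of right modules. The first Ext module of $M$ with values in $H$ is $\ker_lB/H^nA$, and
\[d(\ker_lB)=m-\rho(B)=m-d(\ker_rA)=d(H^nA).\]
Every intermediate submodule has this same density. So (G1) follows from the left version of \eqref{eq:dens}. Left modules $M$ are treated symmetrically.
\end{proof}

\section{Admissible algebras and the Brown-Goodearl question}

\noindent
We now isolate what is needed from the birational type.

\begin{defn}
A nonzero algebra $A$ is \emph{admissible of length} $t$ if the following hold for $R=A\otimes T$, whenever $T$ is a simple artinian algebra.
\begin{enumerate}
\item[(A1)] $R$ is noetherian and Auslander-Gorenstein.
\item[(A2)] If a left $R$-module $M$ has finite length over $T$, then so does $\Ext^t_R(M,R)$, and $\Ext^i_R(M,R)=0$ for $i\ne t$.
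\end{enumerate}
\end{defn}

The field $k$ is admissible of length $0$.

\begin{prop}\label{prop:adm}
Let $A$ be admissible of length $t$.
\begin{enumerate}
\item An Ore extension $A'=A[x;\sigma,\delta]$, with $\sigma$ an automorphism, is admissible of length $t+1$.
\item A localization $A'$ of $A$ at an Ore set of regular elements is admissible of length $t$.
\item An algebra $A'$ with an exhaustive ascending $\mathbb N$-filtration and $\operatorname{gr}A'\cong A$ is admissible of length $t$.
\item If $A\subseteq A'$ are simple artinian and $A'$ is a finitely generated $A$-module on both sides, then $A'$ is admissible of length $t$.
\end{enumerate}
In particular, a stratiform algebra of length $t$ is admissible of length $t$.
\end{prop}

\begin{proof}
Put $R=A\otimes T$ and $R'=A'\otimes T$, and let $M$ be a left $R'$-module of finite length over $T$. In (1)--(3), condition (A1) follows from Section 1.II, so only (A2) has to be checked.

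(1) We use the standard exact sequence \cite[7.5.2]{MR}
\[0\longrightarrow R'\otimes_RM^\sigma\longrightarrow R'\otimes_RM\longrightarrow M\longrightarrow0.\]
Here $M^\sigma$ is $M$ with the $R$-action twisted by $\sigma^{-1}\otimes 1$, and the first map sends $r\otimes m$ to $rx\otimes m-r\otimes xm$. It induces maps
\[\Ext^i_R(M,R)\otimes_RR'\longrightarrow\Ext^i_R(M^\sigma,R)\otimes_RR'\]
which raise the degree in $x$ by one and are bijective on leading coefficients. So they are injective, and their cokernels are the parts of degree zero. Thus $\Ext^{i+1}_{R'}(M,R')\cong\Ext^i_R(M^\sigma,R)$ as $T$-modules for all $i\geq -1$.

(2) We have $R'\otimes_RM\cong M$, so $\Ext^i_{R'}(M,R')$ is the localization of $X=\Ext^i_R(M,R)$. Let $\overline X$ be $X$ modulo its torsion submodule for the Ore set. The elements of that set act on $\overline X$ by injective $T$-linear maps, hence bijectively. So the localization is $\overline X$, which has finite length over $T$.

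(3) Placing $M$ in degree zero gives it a good filtration. By \cite{Bj}, $\Ext^i_{R'}(M,R')$ then has a good filtration whose graded module is a subquotient of $\Ext^i_R(\operatorname{gr}M,R)$.

(4) The ring $R'$ is finitely generated and projective over $R$ on both sides, so it is noetherian. The left $A'$-module $W=\Hom_A(A',A)$ is nonzero. Hence it is projective, and $A'$ is a summand of some $W^r$. The functor $\Hom_R(R',-)\cong W\otimes_A-$ is exact and preserves injective modules. It also preserves flat modules, since it commutes with colimits and sends $R$ to the projective module $W\otimes T$.

Apply this functor to the minimal injective resolution of $R$. We see that $W\otimes T$ has a finite injective resolution whose $i$-th term has flat dimension at most $i$. The same then holds for the summand $R'$ of $(W\otimes T)^r$. With the symmetric argument on the right, this gives (A1). Finally, $\Ext^i_{R'}(M,R')$ is a $T$-module summand of
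\[\Ext^i_{R'}(M,W\otimes T)^r\cong\Ext^i_R(M,R)^r,\]
which gives (A2).
\end{proof}

\begin{ex}\label{ex:adm}
(1) A central simple algebra over a finitely generated field extension of $k$ is stratiform. This covers the quotient rings of prime affine PI algebras.

(2) The quotient division ring of an iterated Ore extension of $k$, formed with automorphisms, is stratiform. This covers the Weyl skew fields and the quotient rings of quantum tori.

(3) If $G$ is polycyclic-by-finite and $kG$ is prime, then $Q(kG)$ is finite over $Q(kG_0)$ for a normal poly-$\mathbb Z$ subgroup $G_0$ of finite index. So it is stratiform, and its length is the Hirsch length of $G$.

(4) For a finite dimensional Lie algebra $\mathfrak g$, Proposition \ref{prop:adm}(1)--(3) shows that the quotient division ring of $U(\mathfrak g)$ is admissible of length $\dim\mathfrak g$.
\end{ex}

\begin{lem}\label{lem:amen}
Let $R$ be a noetherian algebra such that $Q(R/P)$ is admissible for every minimal prime $P$. Then $R$ is amenable.
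\end{lem}

\begin{proof}
We first show that an admissible algebra $\Sigma$ is amenable. We use the following consequence of \cite[Theorem 1]{FR}. Let $M_\nu:V\to W$ be finitely many linear maps of finite dimensional spaces. If $\sum M_\nu x_\nu$ is not injective over the free skew field on the $x_\nu$, then some subspace $V'\subseteq V$ has $\dim\sum M_\nu V'<\dim V'$.

Let $C\subseteq\Sigma$ have basis $c_1,\dots,c_n$, and let $T$ be the free skew field on $x_1,\dots,x_n,y_1,\dots,y_n$. Put $a=\sum c_j\otimes x_j$ and $b=\sum c_j\otimes y_j$. Since $\Sigma\otimes T$ is noetherian, the map $(r,s)\mapsto ar+bs$ is not injective. So it is not injective on $(F_0\oplus F_0)\otimes T$ for some finite dimensional $F_0\subseteq\Sigma$. Take $V'\subseteq F_0\oplus F_0$ as above, and let $F$ be the sum of its two projections. Then $\dim CF<\dim V'\le2\dim F$.

Now let $1\in C$, and apply this to the $r$-fold product $C\cdots C$. Multiplication by $C$ increases the dimension of one of the spaces $F,CF,CCF,\dots$ by a factor less than $2^{1/r}$. So $\Sigma$ is amenable.

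We turn to $R$, with prime radical $N$. Let $I_0$ be maximal among the ideals satisfying $I_0c=0$ for some $c\in\C(N)$, and fix such a $c$. Then $I_0\ne R$. By (Q3), choose a nonzero ideal $B=I/I_0$ of $R/I_0$ which is a torsion-free right module over a prime factor $R/P$. If $P$ were not minimal, it would contain some $c'\in\C(N)$ by (Q2), and $Ic'c=0$ would contradict the choice of $I_0$. So $P$ is minimal and $c\in\C(P)$. Right multiplication by $c$ therefore embeds $B$ in $R$ as a left module.

Put $\Sigma=Q(R/P)$. For suitable $r,n\geq 1$ we have $(B\otimes_R\Sigma)^r\cong\Sigma^n$ as right modules, and $R$ acts on the left by matrices over $\Sigma$. Let $C\subseteq R$ be finite dimensional with $1\in C$, and let $\mu>1$. Apply the amenability of $\Sigma$ to the span of the matrix entries of $C$. This gives a subspace $F\subseteq\Sigma^n$ with $\dim CF<\mu\dim F$. After right multiplication by a common denominator, $F$ lies in $B^r$, so we may regard it as a subspace of $R^r$.

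Let $F_i\subseteq R$ consist of the $i$-th coordinates of those vectors of $F$ whose earlier coordinates vanish. Then $\sum\dim F_i=\dim F$ and $\sum\dim CF_i\le\dim CF$. Hence $\dim CF_i<\mu\dim F_i$ for some $i$.
\end{proof}

\begin{lem}\label{lem:Qe}
Let $Q$ be an artinian algebra whose simple factor rings $\Sigma_1,\dots,\Sigma_s$ are admissible, of lengths $t_1,\dots,t_s$. Then $Q^e$ is noetherian. If $Q$ is quasi-Frobenius, the following also hold.
\begin{enumerate}
\item $Q^e$ is Auslander-Gorenstein.
\item Each $\Ext^i_{Q^e}(Q,Q^e)$ has finite length over $Q^{op}$.
\item $\Ext^{t_a}_{Q^e}(\Sigma_a,Q^e)\ne0$ for each $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be the radical of $Q$, and put $\overline Q=Q/J$ and $R=Q^e$. The ring
\[\overline R=\overline Q^{\,e}=\prod_{a,b}\Sigma_a\otimes\Sigma_b^{op}\]
is noetherian and Auslander-Gorenstein by (A1). The kernel of $R\to\overline R$ is nilpotent and finitely generated on both sides, so $R$ is noetherian.

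Let $Q$ be quasi-Frobenius. Its left and right socles coincide and form an invertible $\overline Q$-bimodule $\omega$. By the K\"unneth formula, $\Ext^i_R(\overline R,R)$ vanishes for $i>0$, and for $i=0$ it is the invertible $\overline R$-bimodule $\Omega=\omega\otimes\omega^{op}$. So for a finitely generated left $\overline R$-module $M$,
\begin{equation}\label{eq:dev}
\Ext^i_R(M,R)\cong\Ext^i_{\overline R}(M,\overline R)\otimes_{\overline R}\Omega,
\end{equation}
and likewise on the right. In particular, such a module has the same grade over $R$ and over $\overline R$.

(1) Every finitely generated $R$-module has a finite filtration whose factors are $\overline R$-modules. Thus \eqref{eq:dev} shows that $R$ has finite self-injective dimension.

Let $\mathcal S_i$ be the class of finitely generated $R$-modules all of whose subquotients have grade at least $i$. It is closed under subquotients and extensions. Tensoring with $\Omega$ is a self-equivalence of the category of $\overline R$-modules, so it preserves grades. Hence $\Ext^i_R(M,R)\in\mathcal S_i$ when $M$ is a finitely generated $\overline R$-module. The long exact sequence extends this to all finitely generated $R$-modules, which gives the Auslander condition.

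(2) Each $J^n/J^{n+1}$ is a finite direct sum of $\Sigma_a\otimes\Sigma_b^{op}$-modules of finite length over $\Sigma_b^{op}$. Tensoring with $\omega\otimes\omega^{op}$ preserves finite length over the second factor. So the assertion follows from (A2), \eqref{eq:dev} and the long exact sequence.

(3) The module $\Sigma_a$ has finite grade over $\Sigma_a^e$, and this grade is $t_a$ by (A2). Apply \eqref{eq:dev}.
\end{proof}

\begin{thm}\label{thm:main}
Let $H$ be a noetherian Hopf algebra such that $Q(H/P)$ is admissible, of length $t_P$, for every minimal prime $P$. Then the following hold.
\begin{enumerate}
\item $H$ has a quasi-Frobenius classical quotient ring $Q$.
\item $H$ is Auslander-Gorenstein and AS Gorenstein.
\item $\Ggldim(H)=\id_H(H)=t_P$ for every minimal prime $P$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Combine Lemma \ref{lem:amen} with Proposition \ref{prop:amen-QF}.

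(2) The simple factor rings of $Q$ are the rings $Q(H/P)$, so $Q^e$ is noetherian and Auslander-Gorenstein by Lemma \ref{lem:Qe}(1). By Theorem \ref{thm:descent}, $H$ is Auslander-Gorenstein. The modules $\Ext^i_{Q^e}(Q,Q^e)$ are not all zero, since $Q$ has finite grade over $Q^e$. They have finite length over $Q^{op}$ by Lemma \ref{lem:Qe}(2). So $H$ is AS Gorenstein by Theorem \ref{thm:birational}.

(3) Let $d=\id_H(H)$, which equals $\Ggldim(H)$ by \cite[Corollary 2.15]{RZ}. Apply Lemma \ref{lem:ss} with $A=Q$ and $B=Q(H/P)$. The terms with $q>0$ vanish by (1), and those with $p\ne d$ vanish by (2). Hence $\Ext^i_{Q^e}(B,Q^e)=0$ for $i\ne d$. By Lemma \ref{lem:Qe}(3), $t_P=d$.
\end{proof}

\begin{cor}\label{cor:noeth}
Let $H$ be a Hopf algebra.
\begin{enumerate}
\item If $H$ has an artinian classical quotient ring $Q$ with admissible simple factor rings, then $H$ is noetherian and satisfies the conclusions of Theorem \ref{thm:main}.
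\item If $H$ is an Ore domain contained in an admissible division algebra $\Sigma$, then $H$ is noetherian and Auslander-Gorenstein.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The ring $Q^e$ is noetherian by Lemma \ref{lem:Qe}. So $H$ is noetherian by Theorem \ref{thm:descent}, and Theorem \ref{thm:main} applies by (Q1).

(2) The algebra $\Sigma$ is a vector space over the quotient division ring of $H$ on both sides, so it is flat over $H$. By (A1), $\Sigma^e$ is noetherian and Auslander-Gorenstein. Apply Theorem \ref{thm:descent}.
\end{proof}

By Example \ref{ex:adm}(1), Theorem \ref{thm:main} contains the Auslander-Gorenstein and AS Gorenstein assertions of \cite{WZ}. In all the cases of Corollary \ref{cor:noeth}, $\Ggldim(H)$ is finite. So the monoidal model structure and the tensor triangulated stable category of \cite[Section 4]{RZ} exist for these Hopf algebras.

\begin{thebibliography}{99}

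\bibitem{ASZ1} K. Ajitabh, S.P. Smith and J.J. Zhang, Auslander-Gorenstein rings, Comm. Algebra {\bf 26} (1998), 2159--2180.

\bibitem{ASZ2} K. Ajitabh, S.P. Smith and J.J. Zhang, Injective resolutions of some regular rings, J. Pure Appl. Algebra {\bf 140} (1999), 1--21.

\bibitem{Ba} L. Bartholdi, Amenability of Lie, group and Hopf algebras, arXiv:2609.10373.

\bibitem{Bj} J.-E. Bj\"ork, The Auslander condition on noetherian rings, in: Lecture Notes in Math. 1404, Springer, 1989, 137--173.

\bibitem{Br} K.A. Brown, Report on AS-Gorenstein Hopf algebras, arXiv:2605.00774.

\bibitem{BG} K.A. Brown and K.R. Goodearl, Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension, J. Algebra {\bf 198} (1997), 240--265.

\bibitem{BZ} K.A. Brown and J.J. Zhang, Dualising complexes and twisted Hochschild (co)homology for noetherian Hopf algebras, J. Algebra {\bf 320} (2008), 1814--1850.

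\bibitem{Ek} E.K. Ekstr\"om, The Auslander condition on graded and filtered noetherian rings, in: Lecture Notes in Math. 1404, Springer, 1989, 220--245.

\bibitem{El} G. Elek, The amenability of affine algebras, J. Algebra {\bf 264} (2003), 469--478.

\bibitem{Fa} F.T. Farrell, Poincar\'e duality and groups of type (FP), Comment. Math. Helv. {\bf 50} (1975), 187--195.

\bibitem{FR} M. Fortin and C. Reutenauer, Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank, S\'em. Lothar. Combin. {\bf 52} (2004), Art. B52f.

\bibitem{FGR} R.M. Fossum, P.A. Griffith and I. Reiten, Trivial Extensions of Abelian Categories, Lecture Notes in Math. 456, Springer, 1975.

\bibitem{GW} K.R. Goodearl and R.B. Warfield, An Introduction to Noncommutative Noetherian Rings, 2nd ed., Cambridge Univ. Press, 2004.

\bibitem{HTWZ} H. Huang, X. Tang, X. Wang and J.J. Zhang, When are noetherian Hopf algebras affine?, arXiv:2611.41147.

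\bibitem{LWZ} D.-M. Lu, Q.-S. Wu and J.J. Zhang, Hopf algebras with rigid dualizing complexes, Israel J. Math. {\bf 169} (2009), 89--108.

\bibitem{MR} J.C. McConnell and J.C. Robson, Noncommutative Noetherian Rings, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{RZ} W. Ren and R. Zhu, Gorenstein homological invariants and monoidal model categories of Hopf algebras, arXiv:2601.20249.

\bibitem{Sch} A.H. Schofield, Stratiform simple Artinian rings, Proc. London Math. Soc. {\bf 53} (1986), 267--287.

\bibitem{Sc} A. Sciandra, A noetherian Hopf algebra has bijective antipode, arXiv:2610.15473.

\bibitem{Sk} S. Skryabin, Flatness of Noetherian Hopf algebras over coideal subalgebras, Algebr. Represent. Theory {\bf 24} (2021), 851--875.

\bibitem{Te} K.-M. Teo, Homological properties of Sklyanin algebras, Comm. Algebra {\bf 24} (1996), 3027--3035.

\bibitem{WZ} Q.-S. Wu and J.J. Zhang, Noetherian PI Hopf algebras are Gorenstein, Trans. Amer. Math. Soc. {\bf 355} (2003), 1043--1066.

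\bibitem{YZ} A. Yekutieli and J.J. Zhang, Homological transcendence degree, Proc. London Math. Soc. {\bf 93} (2006), 105--137.

\bibitem{ZZ} W. Zhao and J. Zhou, GK-homogeneity and minimal prime factors of noetherian Hopf algebras, arXiv:2612.02956.

\end{thebibliography}
\end{document}
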